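# Poisson traces beyond symmetric powers: instanton spaces, Calogero–Moser spaces and ADE quiver varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Etingof and Schedler computed the Poisson traces and the canonical D-module of symmetric powers of symplectic varieties. We extend their theorem from $S^n\mathbb C^2$ to the instanton moduli spaces of every rank. We also compute the Poisson–de Rham homology of all wreath-product Calogero–Moser spaces. As a consequence, we prove their conjecture on symplectic resolutions for Nakajima quiver varieties of types A, D and E, where the space of Poisson traces has the dimension of a weight space. The conjecture fails for some quiver variety of every wild quiver.

## 1. Introduction

### 1.1. Previous results

Let $X$ be a complex affine Poisson variety. The Poisson traces on $X$ are the linear functionals on $HP_0(X)=\mathcal O(X)/\{\mathcal O(X),\mathcal O(X)\}$. Etingof and Schedler [ES3] attach to $X$ a D-module $M(X)$. Its pushforward to a point is the Poisson–de Rham homology $HP^{DR}_\bullet(X)$, and $HP_0^{DR}=HP_0$.

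The main theorem of [ES1] computes these invariants for the symmetric powers $S^nY$ of a smooth symplectic variety. Its local core is the equality $HP_0(V^{n-1}/S_n)=\mathbb C$ for a symplectic vector space $V$. When $Y$ is a surface, the theorem says that the Hilbert–Chow resolution $\rho:\widetilde X\to X=S^nY$ satisfies

$$M(X)\cong\rho_+\Omega_{\widetilde X},\qquad\text{and hence}\qquad HP_i^{DR}(X)\cong H^{\dim X-i}(\widetilde X).\tag{ES}$$

Conjecture 1.3.1 of [ES1] asserts (ES) for all symplectic resolutions. It is also known for:

- symmetric powers of surfaces with du Val singularities [ES1, ES2];
- Slodowy slices in the full nilpotent cone [ES4];
- hypertoric varieties [Pr, PS].

For cones, Proudfoot and Schedler [PS] reduced (ES) to its degree zero part for all slices. The survey [ES5, §1 and Remark 6.3] singles out Nakajima quiver varieties as an open case. Tsvelikhovskiy [Ts, Remark 2.15] later observed counterexamples for one-vertex quivers with several loops.

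### 1.2. New results

Let $U(r,n)$ be the Uhlenbeck space of framed instantons of rank $r$ and charge $n$. It is the reduced quotient

$$U(r,n)=\Big\{(A,B,i_1,\dots,i_r,j_1,\dots,j_r):\ BA-AB=\sum_a i_aj_a\Big\}/\!\!/GL_n,$$

where $A,B$ are $n\times n$ matrices, the $i_a$ are columns and the $j_a$ are rows. It is resolved by the Gieseker moduli space. For $n\ge1$ we have $U(r,n)=\mathbb C^2\times U^0(r,n)$, where $U^0$ is defined by $\operatorname{tr}A=\operatorname{tr}B=0$. In rank one, $U(1,n)=S^n\mathbb C^2$ and $U^0(1,n)=\mathbb C^{2n-2}/S_n$.

**Theorem A.** For all $r,n\ge1$, (ES) holds for $U(r,n)$ and $U^0(r,n)$. In particular, $HP_0(U^0(r,n))=\mathbb C$, and

$$\sum_{n,i\ge0}\dim HP_i^{DR}(U(r,n))\,s^it^n=\prod_{a=1}^r\prod_{m\ge1}\frac1{1-s^{2a}t^m}.$$

The case $r=1$ is the theorem of [ES1] for $Y=\mathbb C^2$.

Next let $\Gamma\subset SL_2(\mathbb C)$ be a nontrivial finite subgroup. Its McKay quiver has vertices $0,\dots,\ell$ and minimal imaginary root $\delta$. The Calogero–Moser spaces $Z_{n,\lambda}$, for $\lambda\in\mathbb C^{\ell+1}$, are Poisson deformations of $S^n(\mathbb C^2/\Gamma)$; see [EG] and §3. If $\lambda\cdot\delta=0$, they are symmetric powers of surfaces and are covered by the results above. We treat all remaining parameters, including those for which $Z_{n,\lambda}$ is singular.

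**Theorem B.** If $\lambda\cdot\delta\neq0$, then $M(Z_{n,\lambda})$ has the same composition factors as $\rho_+\Omega$, and

$$\sum_{n,i\ge0}\dim HP_i^{DR}(Z_{n,\lambda})\,s^it^n=\prod_{m\ge1}\frac1{(1-t^m)^\ell(1-s^2t^m)}.$$

**Theorem C.** Let $Q$ be a quiver of type A, D or E, with dimension vector $v$ and framing $w$. Put $\Lambda=\sum w_i\omega_i$ and $\mu=\Lambda-\sum v_i\alpha_i$, and assume that $\mu$ is dominant. Then (ES) holds for the Nakajima resolution $\widetilde X\to X=X_0(v,w)$. In particular,

$$\dim HP_0(X)=\dim L(\Lambda)_\mu ,$$

where $L(\Lambda)$ is the irreducible representation of highest weight $\Lambda$.

Dominance is the usual condition ensuring that $\widetilde X\to X$ is birational. In type A, Theorem C covers the Slodowy slices in all nilpotent orbit closures. In every type it shows that any filtered quantization $\mathcal A$ of $X$ has $\dim HH_0(\mathcal A)\le\dim L(\Lambda)_\mu$, since $HP_0(X)$ surjects onto $\operatorname{gr}HH_0(\mathcal A)$.

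Finally, Tsvelikhovskiy's obstruction occurs for all wild quivers, including those without loops.

**Proposition D.** Let $Q$ be connected and neither Dynkin nor extended Dynkin, where the one-loop quiver counts as extended Dynkin. Then (ES) fails for some Nakajima resolution attached to $Q$.

We do not settle affine quivers with arbitrary framing, and we add nothing to [ES1] for $S^nY$ with $\dim Y>2$.

The proofs measure the difference between $M(X)$ and $\rho_+\Omega$ by a global count. For Theorem C we make the count on a Calogero–Moser space that has $X$ as a singularity. Such singularities are studied in [BMS]. For Theorem A we twist by the exponential of a moment map, and bound the result by the fixed-point ring appearing in Hikita's conjecture [Hi].

## 2. The defect of a symplectic resolution

In this section $\rho:\widetilde X\to X$ is a projective symplectic resolution of a normal irreducible affine variety of dimension $2d$.

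Embed $X$ in $E=\mathbb C^m$, with ideal $I$, and let $D$ be the ring of differential operators on $E$. Choose antisymmetric lifts $\pi_{ij}\in\mathcal O(E)$ of the brackets of the coordinates, and put $\xi_i=\sum_j\pi_{ij}\partial_j$. Then $M(X)$ is the right module

$$M(X)=D\Big/\Big(ID+\sum_i\xi_iD\Big).$$

This right ideal contains a lift of every Hamiltonian vector field, because antisymmetry gives

$$\sum_i(\partial_if)\,\xi_i=\sum_i\xi_i\circ(\partial_if).\tag{1}$$

The module $M(X)$ is holonomic, and is independent of the embedding under Kashiwara's equivalence [ES3].

Put $N(X)=\rho_+\Omega_{\widetilde X}$. By semismallness and the decomposition theorem, this is a semisimple holonomic module. We use two results of Proudfoot and Schedler.

- **(PS1)** [PS, Proposition 2.1] The module $M(X)$ has a quotient whose semisimplification is $N(X)$.
- **(PS2)** [PS, Corollary 3.6] If $\rho$ is conical, this quotient is isomorphic to $N(X)$.

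Let $K(X)$ be the kernel of this quotient map. We call it the *defect*. In the Grothendieck group, $[K(X)]=[M(X)]-[N(X)]$. For conical $\rho$, (ES) is equivalent to $K(X)=0$. Both $M$ and $N$ take products of varieties to external products, so a product of resolutions without defect has no defect.

Let $\Delta_x$ be the delta module at $x\in X$, and define

$$\varepsilon_X(x)=\sum_i(-1)^i\dim\operatorname{Ext}^i_D(M(X),\Delta_x)-\chi(\rho^{-1}(x)).$$

**Lemma 2.1.**

(a) The defect vanishes on an open set $U\subset X$ if and only if $\varepsilon_X$ vanishes on $U$. If $K(X)$ has finite support, then $K(X)\cong\bigoplus_x\Delta_x^{\oplus\varepsilon_X(x)}$.

(b) The dimensions of the groups $\operatorname{Ext}^i_D(M(X),\Delta_x)$ depend only on the complete local Poisson algebra $\widehat{\mathcal O}_{X,x}$. Replacing $X$ by its product with a symplectic space $\mathbb C^{2k}$ raises their degrees by $2k$.

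*Proof.* (a) Adjunction and proper base change give

$$\operatorname{Ext}^i_D(N(X),\Delta_x)\cong H^{2d-i}(\rho^{-1}(x))^*.\tag{2}$$

Thus $\varepsilon_X(x)$ is the Euler characteristic of $\operatorname{Ext}^\bullet_D(K(X),\Delta_x)$. Near a general point of a component of its support, $K(X)$ is the pushforward of a nonzero flat vector bundle on a smooth subvariety. At such a point $\varepsilon_X$ is, up to sign, the rank of that bundle. This proves the first assertion. The second follows from Kashiwara's equivalence.

(b) The ring $\widehat D=\widehat{\mathcal O}_{E,x}\otimes_{\mathcal O(E)}D$ is flat over $D$ and acts on $\Delta_x$. Hence

$$\operatorname{Ext}^i_D(M(X),\Delta_x)=\operatorname{Ext}^i_{\widehat D}(M(X)\otimes_D\widehat D,\Delta_x).$$

By (1), $M(X)\otimes_D\widehat D$ is the quotient of $\widehat D$ by the right ideal generated by $\widehat I$ and the lifts of all formal Hamiltonian vector fields. Given two varieties with isomorphic complete local Poisson algebras, embed them in affine spaces of the same dimension. The isomorphism lifts to the ambient power series rings, and the lift identifies the two right ideals.

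The last assertion follows from $M(X\times\mathbb C^{2k})=M(X)\boxtimes\Omega_{\mathbb C^{2k}}$ and the Künneth formula. ∎

Let $h\in\mathcal O(X)$, and lift it to $E$. For a holonomic right module $L$ supported on $X$, define the finite-dimensional spaces

$$H_i(L;h)=\operatorname{Tor}^D_i(L,\mathcal O(E)e^h).$$

Then $H_i(M(X);0)=HP^{DR}_i(X)$. The presentation of $M(X)$ and the projection formula give

$$H_0(M(X);h)=\mathcal O(X)\big/\operatorname{span}\big(\{f,g\}+g\{f,h\}:\ f,g\in\mathcal O(X)\big),\tag{3}$$

$$H_i(N(X);h)=\mathbb H^{2d-i}\big(\widetilde X,(\Omega^\bullet,\mathrm d+\mathrm dh\wedge)\big).\tag{4}$$

**Lemma 2.2.** Suppose that $K(X)$ has finite support and that $H_i(N(X);h)=0$ for all odd $i$. Then

$$\dim H_0(M(X);h)=\dim H_0(N(X);h)+\operatorname{length}K(X),$$

and $\dim H_i(M(X);h)=\dim H_i(N(X);h)$ for $i>0$.

*Proof.* Since $N(X)$ is semisimple, each of its composition factors is a direct summand, and so has no odd homology. A delta module has one-dimensional homology, in degree zero. Thus no composition factor of $M(X)$ has odd homology. The long exact sequences of a composition series therefore break into short exact sequences, and the dimensions add. ∎

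## 3. Facts about quiver varieties

Let $Q$ be a quiver with vertex set $Q_0$. Its symmetric form is

$$(a,b)=2\sum_ia_ib_i-\sum_{i\to j}(a_ib_j+a_jb_i).$$

Fix $v,w\in\mathbb N^{Q_0}$ and $\lambda\in\mathbb C^{Q_0}$. Consider framed representations of the doubled quiver with moment map $\lambda$. Let $X_\lambda(v,w)$ be their reduced affine quotient by $\prod GL_{v_i}$. Let $\widetilde X_\lambda(v,w)$ be the quotient of the set of those representations that are generated by the image of the framing. There is a projective morphism $\rho:\widetilde X_\lambda(v,w)\to X_\lambda(v,w)$. We call it a *quiver resolution* when it is birational.

We use the following known facts.

**(Q1)** When nonempty, $X_\lambda(v,w)$ is irreducible and normal [CB2, CB3]. When nonempty, $\widetilde X_\lambda(v,w)$ is a connected smooth symplectic variety of dimension $2w\cdot v-(v,v)$. Its diffeomorphism type does not depend on $\lambda$ [N1, CB1].

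**(Q2) Local models** ([N1, §6], [CB3, §4], [BL, §2.1]; see also [BS]). A point $x\in X_\lambda(v,w)$ is a semisimple representation

$$S_\infty\oplus\bigoplus_jS_j^{\oplus v'_j}.$$

Here $S_\infty$ is the simple summand carrying the framing, and has some dimension vector $u$ on $Q$. The $S_j$ are pairwise nonisomorphic simple modules over the deformed preprojective algebra $\Pi^\lambda(Q)$. Their dimension vectors $\beta_j$ satisfy $\lambda\cdot\beta_j=0$.

Let $Q'$ be a quiver on the set of indices $j$ whose form has matrix $(\beta_j,\beta_{j'})$. Put

$$w'_j=w\cdot\beta_j-(u,\beta_j),\qquad 2k=2w\cdot u-(u,u),$$

and let $X'=X_0(v',w')$ be the quiver variety of $Q'$. Then there is a Poisson isomorphism

$$\widehat{\mathcal O}_{X_\lambda(v,w),\,x}\cong\widehat{\mathcal O}_{X'\times\mathbb C^{2k},\,0}$$

which identifies the base changes of $\rho$ and $\rho'\times\mathrm{id}$.

In particular, $\rho$ is birational if and only if $\rho'$ is. In that case Lemma 2.1(b) gives

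$$\varepsilon_{X_\lambda(v,w)}(x)=\varepsilon_{X'}(0).\tag{5}$$

**(Q3) Simple modules** [CB1, Theorem 1.2]. Suppose $\beta$ is a positive root orthogonal to $\lambda$ and is not a sum of two or more such roots. Then $\Pi^\lambda(Q)$ has a simple module of dimension $\beta$. A simple module whose dimension vector is a real root is determined by that vector. This applies also to $S_\infty$ when $k=0$.

**(Q4) Finite type** [N2, §10]. In the setting of Theorem C, $\rho$ is birational and $\dim H^{\dim X}(\widetilde X)=\dim L(\Lambda)_\mu$.

**(Q5) Level one.** Let $\widehat Q$ be the McKay quiver of $\Gamma$, and let $e_0$ be the coordinate vector of its extending vertex. We set $Z_{n,\lambda}=X_\lambda(n\delta,e_0)$. Its morphism $\rho$ is birational for every $\lambda$.

More generally, suppose $\widetilde X_0(u,e_0)$ is nonempty, of dimension $2n$. Then it is a projective symplectic resolution of $S^n(\mathbb C^2/\Gamma)$, and it is diffeomorphic to the Hilbert scheme of $n$ points on the minimal resolution of $\mathbb C^2/\Gamma$. Indeed, every weight of the basic representation is Weyl conjugate to some $\omega_0-n\delta$. The reflection isomorphisms [N4] therefore reduce the statement to $u=n\delta$ with a generic stability condition, for which see [N1, Ku].

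By Göttsche's formula, this Hilbert scheme has no odd cohomology. Its Betti number $b_{2n-i}$ is the coefficient of $s^it^n$ in the product in Theorem B. The main theorem of [ES2] gives

$$\dim HP_0(S^n(\mathbb C^2/\Gamma))=b_{2n}.\tag{6}$$

## 4. Proofs of Theorems B and C

We prove the following two statements together, by induction on $n$.

- $(\mathrm B_n)$: Every quiver resolution $Z=X_\lambda(u,e_0)$ of dimension $2n$, for a McKay quiver with $\lambda\cdot\delta\ne0$, has $K(Z)=0$.
- $(\mathrm C_n)$: Every quiver resolution $X=X_0(v,w)$ of dimension $2n$, for a disjoint union of Dynkin quivers, has $K(X)=0$.

Both are trivial for $n=0$. Let $n>0$, and assume $(\mathrm C_m)$ for all $m<n$.

**Step 1. In both statements the defect has finite support.**

In both situations, $(\beta,\beta)>0$ for every nonzero dimension vector $\beta$ with $\lambda\cdot\beta=0$. For the McKay quiver this holds because the form is positive semidefinite with radical spanned by $\delta$, and $\lambda\cdot\delta\neq0$.

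Consider the local model (Q2) at a point $x$. Applying the inequality to $\beta=\sum c_j\beta_j$ shows that the form of $Q'$ is positive on nonzero dimension vectors. So $Q'$ is a disjoint union of Dynkin quivers, and the $\beta_j$ are real roots.

We have $\dim X'=2n-2k$. If $k>0$, then $\varepsilon(x)=0$ by induction and (5). There are only finitely many points with $k=0$, since by (Q3) all the simple summands at such a point are determined by their dimension vectors. Lemma 2.1(a) now shows that the defect has finite support.

**Step 2. Proof of $(\mathrm B_n)$.**

By (Q1) and (Q5), the resolution $\widetilde Z$ has no odd cohomology. Lemma 2.2 with $h=0$ gives

$$\dim HP_0(Z)=b_{2n}+\operatorname{length}K(Z).\tag{7}$$

Consider the family $\widetilde X_{s\lambda}(u,e_0)$, $s\in\mathbb C$, with its dilation action. Its central fibre has $H^1(\mathcal O)=0$, by Grauert–Riemenschneider vanishing. Hence $\mathcal O(Z)=\mathcal O(\widetilde Z)$ has a nonnegative filtration whose associated graded Poisson algebra is

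$$\mathcal O(\widetilde X_0(u,e_0))\cong\mathcal O(S^n(\mathbb C^2/\Gamma)).$$

So $HP_0(S^n(\mathbb C^2/\Gamma))$ surjects onto $\operatorname{gr}HP_0(Z)$. By (6), $\dim HP_0(Z)\le b_{2n}$. Comparing with (7) gives $K(Z)=0$.

**Step 3. Proof of $(\mathrm C_n)$.**

By taking products, we may assume that $Q$ is connected. The support of $K(X)$ is finite and stable under dilation, so it is contained in the vertex. It remains to prove $\varepsilon_X(0)=0$.

Let $\widehat Q$ be the extended quiver of $Q$. Define a parameter $\lambda$ for $\widehat Q$ and roots $\beta_i$ by

$$\lambda_i=-w_i\quad(i\in Q_0),\qquad\lambda\cdot\delta=1,\qquad\beta_i=\alpha_i+w_i\delta\quad(i\in Q_0).$$

The roots of $\widehat Q$ orthogonal to $\lambda$ are the vectors $\alpha+(w\cdot\alpha)\delta$, where $\alpha$ is a root of $Q$. Since $w\ge0$, such a root is positive exactly when $\alpha$ is positive. Therefore no $\beta_i$ is a sum of two or more positive roots orthogonal to $\lambda$. By (Q3) there are simple $\Pi^\lambda(\widehat Q)$-modules $S_i$ of dimension $\beta_i$.

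Put $Z=X_\lambda(\sum_iv_i\beta_i,\,e_0)$. Let $x\in Z$ be the point $\bigoplus_iS_i^{\oplus v_i}$ with zero framing maps. In the notation of (Q2) we have

$$u=0,\qquad k=0,\qquad(\beta_i,\beta_j)=(\alpha_i,\alpha_j),\qquad v'=v,\qquad w'_i=e_0\cdot\beta_i=w_i.$$

Thus the local model of $Z$ at $x$ is exactly $X$. It follows that $Z$ has a quiver resolution of dimension $2n$. By Step 2 and (5), $\varepsilon_X(0)=\varepsilon_Z(x)=0$. This completes the induction.

Theorem B follows from $(\mathrm B_n)$, Lemma 2.2 with $h=0$, and the Betti numbers in (Q5). Theorem C follows from $(\mathrm C_n)$, (PS2) and (Q4). ∎

## 5. Proof of Theorem A

### 5.1. Fixed points bound the defect

**Proposition 5.1.** Let $\rho:\widetilde X\to X$ be a conical projective symplectic resolution, with Poisson bracket of degree $-2$. Let $h\in\mathcal O(X)$, of degree $2$, be the moment map of a $\mathbb C^\times$-action on $\widetilde X$ with a finite number $\nu$ of fixed points. Let $R$ be the quotient of $\mathcal O(X)$ by the ideal generated by the functions of nonzero weight for this action. If $K(X)$ is supported at the vertex, then

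$$\operatorname{length}K(X)\le\dim R-\nu.$$

*Proof.* For homogeneous $f,g$, the term $g\{f,h\}$ in (3) has degree two more than $\{f,g\}$. The elements $g\{f,h\}$ span the ideal defining $R$. By induction on degree, homogeneous lifts of a homogeneous basis of $R$ span the space (3). So $\dim H_0(M(X);h)\le\dim R$.

By Lemma 2.2, it now suffices to show that the hypercohomology in (4) is concentrated in degree $2d$ and has dimension $\nu$.

Compute it by the Čech complex of a finite affine cover of $\widetilde X$ stable under dilation. Give a $p$-form of dilation weight $m$ the grade $m-2p$. The Čech differential and $\mathrm dh\wedge$ preserve the grade, and $\mathrm d$ lowers it by two. So the cochains of grade at most $k$ form a subcomplex $F_k$, and these subcomplexes exhaust the complex.

Each $H^q(\widetilde X,\Omega^p)$ is a finitely generated graded $\mathcal O(X)$-module, so its weights are bounded below. For $k\ll0$ it follows that the Čech complex of $p$-forms in $F_k$ is acyclic for every $p$. Hence $F_k$ is acyclic for $k\ll0$.

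The associated graded complex computes the hypercohomology of the Koszul complex $(\Omega^\bullet,\mathrm dh\wedge)$. The critical points of $h$ are the fixed points. They are nondegenerate, because the tangent weights at an isolated fixed point are nonzero. So the Koszul hypercohomology is concentrated in degree $2d$ and has dimension $\nu$. Induction on $k$, followed by passage to the union, gives the same conclusion for the whole complex. ∎

### 5.2. The fixed-point ring of the Uhlenbeck space

The torus $(\mathbb C^\times)^{r+1}$ acts on $U(r,n)$ by

$$(A,B,i_a,j_a)\mapsto(\tau_0A,\ \tau_0^{-1}B,\ \tau_ai_a,\ \tau_a^{-1}j_a).$$

Let $R$ be the quotient of $\mathcal O(U(r,n))$ by the ideal generated by the functions of nonzero weight. Let $P_r(n)$ be the number of $r$-tuples of partitions of total size $n$.

The next bound is a numerical case of Hikita's conjecture, and for $r=1$ it is in [Hi]. We make no priority claim for it, but give a direct proof.

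**Proposition 5.2.** $\dim R\le P_r(n)$.

*Proof.* **Generators.** By the first fundamental theorem of invariant theory, $\mathcal O(U(r,n))$ is generated by the functions $\operatorname{tr}W$ and $j_aWi_b$, where $W$ is a word in $A,B$. In $R$ we have $j_aWi_b=0$ for $a\ne b$. Write $\langle W\rangle_a=j_aWi_a$. Both $\langle W\rangle_a$ and $\operatorname{tr}W$ vanish in $R$ unless $W$ is *balanced*, meaning that it contains $A$ and $B$ equally often.

The moment map equation gives, in $R$,

$$\langle W(BA-AB)W'\rangle_a=\langle W\rangle_a\langle W'\rangle_a,\qquad\operatorname{tr}\big(W(BA-AB)W'\big)=\sum_a\langle W'W\rangle_a.\tag{8}$$

Grade $R$ by half the polynomial degree. For $k\ge1$, define elements of degree $k$:

$$p_k=\operatorname{tr}(A^kB^k),\qquad u_{a,k}=\langle A^{k-1}B^{k-1}\rangle_a.$$

Let $S\subset R$ be the graded subalgebra generated by all the $u_{a,k}$. Reordering words by (8) shows the following.

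- If $W$ is balanced of length $2k-2$, then $\langle W\rangle_a-u_{a,k}$ is a polynomial in the $u_{a,l}$ with $l<k$.
- If $W$ is balanced of length $2k>0$, then $\operatorname{tr}W\in p_k+S$.

So $R=S[p_1,p_2,\dots]$.

Expand $\operatorname{tr}((BA^k-A^kB)B^{k-1})=0$ using (8). This expresses $k\sum_au_{a,k}$ as a polynomial in the $u_{a,l}$ with $l<k$. By induction on $k$, the algebra $S$ is generated by the $u_{a,k}$ with $a<r$.

**A spanning set for $S$.** Fix $a$. For $b,c\ge0$ put

$$G^{(a)}_{c,b}=\langle B^cA^{b+c}B^b\rangle_a.$$

This element has degree $b+c+1$, and $G^{(a)}_{0,b}=u_{a,b+1}$. Dropping the index $a$, formula (8) gives

$$G_{c+1,b}-G_{c,b+1}=\sum_{q=0}^{b+c}\langle B^cA^q\rangle\langle A^{b+c-q}B^b\rangle=G_{c,0}\,G_{0,b},\tag{9}$$

because only the term $q=c$ is balanced.

Let $\varphi_a$ be the homomorphism from the ring of symmetric functions to $R$ that sends the complete symmetric function $\mathsf h_k$ to $-u_{a,k}$, for $k\geq 1$. In Frobenius notation, the hook Schur functions satisfy the Pieri rule

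$$\mathsf s_{(b+1|c)}+\mathsf s_{(b|c+1)}=\mathsf h_{b+1}\mathsf e_{c+1}.$$

Comparing this with (9) and inducting on $c$, we obtain

$$G^{(a)}_{c,b}=(-1)^{c+1}\varphi_a(\mathsf s_{(b|c)}).$$

By Giambelli's formula [Mac, I.3, Example 9], the finite minors of $G^{(a)}$, including the empty minor, are up to sign the images of all Schur functions. Hence $S$ is spanned by the products

$$\prod_{a<r}\big(\text{a minor of }G^{(a)}\big).\tag{10}$$

**A determinant.** Introduce commuting variables $z$, $t^{(a)}_{b,c}$ and $g_k$. In any given coefficient only finitely many of them occur. Put

$$\widetilde A=A+\sum_{a<r}\sum_{b,c\ge0}t^{(a)}_{b,c}\,B^bi_aj_aB^c,\qquad g=\sum_{k\ge1}g_kB^k,$$

$$\Phi=\det(1-z\widetilde A+g),\qquad\Phi_0=\det(1-z\widetilde A).$$

The coefficients of $\Phi$ and $\Phi_0$ are invariant functions, and we view them in $R$. Since the matrices have size $n$,

$$\Phi\text{ has total degree at most }n\text{ in }z,g_1,g_2,\dots\tag{11}$$

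In $R$ we have $\det(1-zA)=1$, and

$$j_aB^c(1-zA)^{-1}B^bi_{a'}=\begin{cases}z^{b+c}G^{(a)}_{c,b}&a=a',\\0&a\neq a'.\end{cases}$$

The identity $\det(1-CC')=\det(1-C'C)$ therefore gives

$$\Phi_0=\prod_{a<r}\det\Big(1-t^{(a)}\cdot\big(z^{b+c+1}G^{(a)}_{c,b}\big)_{c,b}\Big).$$

Expand this by the Cauchy–Binet formula. The minors of a matrix of indeterminates are linearly independent. So, by (10),

$$\text{the }t\text{-coefficients of }[z^e]\Phi_0\text{ span the degree }e\text{ part }S_e\text{ of }S.\tag{12}$$

**Reduction.** Let $\mathcal F_l$ be the $S$-span of the products of at most $l$ of the $p_k$. Thus $\mathcal F_0=S$, and we put $\mathcal F_{-1}=0$. As formal series,

$$\Phi=\Phi_0\cdot\exp\operatorname{tr}\log\big(1+(1-z\widetilde A)^{-1}g\big).$$

Each term of the trace of the logarithm has positive degree in the $g_k$, and its coefficient lies in $\mathcal F_1$. The trace of any product containing a factor $i_aj_a$ lies in $S$. So the part linear in the $g_k$ is congruent to $\sum_kg_kz^kp_k$ modulo $\mathcal F_0$. Consequently, the part of $\Phi$ of degree $l$ in the $g_k$ is congruent, coefficientwise modulo $\mathcal F_{l-1}$, to

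$$\frac1{l!}\,\Phi_0\cdot\Big(\sum_kg_kz^kp_k\Big)^l.$$

Let $\kappa$ be a partition with $l$ parts, and write $p_\kappa=\prod p_{\kappa_i}$ and $g_\kappa=\prod g_{\kappa_i}$. Take the coefficient of $g_\kappa z^{|\kappa|+e}$. By (11) and (12),

$$p_\kappa S_e\subset\mathcal F_{l-1}\qquad\text{whenever }|\kappa|+l+e>n.$$

By induction on $l$, the ring $R$ is spanned by the products $p_\kappa m$, where $m$ is a monomial of degree $e$ in the $u_{a,k}$ with $a<r$, and $|\kappa|+l(\kappa)+e\le n$.

The monomials $m$ are indexed by $(r-1)$-tuples of partitions of total size $e$. The allowed $\kappa$ correspond bijectively to partitions of $n-e$: add one to each part of $\kappa$, then append parts equal to one. So the spanning set is indexed by a set of size $P_r(n)$. ∎

### 5.3. Conclusion

Fix $r$. We prove $K(U^0(r,n))=0$ by induction on $n$. This also gives $K(U(r,n))=0$.

The variety $U(r,n)$ is $X_0(n,r)$ for the one-loop quiver. The form of this quiver is zero, and its simple unframed modules are the points of $\mathbb C^2$. So the local models in (Q2) are

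$$\prod_jU(r,n_j)\times\mathbb C^{2k},\qquad\sum_jn_j\le n.$$

At a point of $U^0(r,n)$, the equality $n_j=n$ forces the framing maps to vanish and $A,B$ to be traceless scalars. So it occurs only at the vertex. By induction, (5) and Lemma 2.1, the defect of $U^0(r,n)$ is supported at the vertex.

Choose a generic one-parameter subgroup of $(\mathbb C^\times)^{r+1}$, and let $h$ be its quadratic moment map on $U^0(r,n)$. Genericity ensures that it has the same fixed schemes as the whole torus, both on $U^0(r,n)$ and on its resolution. The fixed scheme of the factor $\mathbb C^2$ is a reduced point. So the ring in Proposition 5.1 is the ring $R$ of §5.2. The Gieseker space has exactly $P_r(n)$ fixed points [NY, §3]. Propositions 5.1 and 5.2 give

$$\operatorname{length}K(U^0(r,n))\le\dim R-P_r(n)\le0.$$

This completes the induction, and (ES) follows from (PS2).

By [NY, §3], the Poincaré polynomials of the Gieseker spaces have generating function

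$$\prod_{a=1}^r\prod_{m\ge1}\big(1-s^{2(rm-a)}t^m\big)^{-1}.$$

Replacing each degree $i$ by $2rn-i$ gives the formula in Theorem A. The coefficient of $s^2t^n$ in that formula is $1$ for $n\geq1$. Hence $HP_0(U^0(r,n))\cong HP_2^{DR}(U(r,n))$ is one-dimensional. ∎

## 6. Proof of Proposition D

Since $Q$ is connected and of indefinite type, there is a dimension vector $\beta$ with $\beta_i\ge2$ and $(\beta,\alpha_i)<0$ for all $i$. Take $v=2\beta$ and $w_i=2$ for all $i$.

We use [CB1, Theorem 8.1]. A vector in the fundamental region is the dimension of a simple $\Pi^0$-module, unless it is a multiple of $\delta$ on an extended Dynkin support, or its support has a separating arrow with an endpoint of dimension one. Neither exception applies to $\beta$. Neither applies to $(1,v)$ on the quiver obtained by adding a vertex $\infty$ with $w_i$ arrows to each $i$.

So there is a simple module $S$ of dimension $\beta$. Also, $X=X_0(v,w)$ contains simple representations, and therefore $\rho$ is birational.

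Let $x\in X$ be the point $S^{\oplus2}$ with zero framing maps. Its local quiver has one vertex and $g=1-(\beta,\beta)/2\ge2$ loops, with dimension $2$ and framing $r=w\cdot\beta$. Splitting off the traces of the loops writes the local model as $\mathbb C^{2g}\times X''$, where

$$\dim X''=2(2r+3g-4).$$

The cone $X''$ has no functions of degree one, so all Poisson brackets vanish at its vertex. Thus $\operatorname{Hom}(M(X''),\Delta_0)\ne0$. By Lemma 2.1(b), $\operatorname{Ext}^{2g}(M(X),\Delta_x)\neq0$.

The points of $\rho^{-1}(x)$ are length two nilpotent quotients of a free module of rank $r$ over the free algebra on $2g$ generators. Each such quotient is obtained by choosing a length one quotient, from a $\mathbb P^{r-1}$, and then a length one quotient of its kernel, from a $\mathbb P^{r+2g-2}$. Hence

$$\dim\rho^{-1}(x)\le2r+2g-3<2r+3g-4.$$

By (2), $\operatorname{Ext}^{2g}(N(X),\Delta_x)=H^{\dim X''}(\rho^{-1}(x))^*=0$. So $M(X)\not\cong N(X)$. ∎
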